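\documentclass{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newcommand\IH{{\mathbb{H}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sfX}{{\sf X}}
\newcommand{\sfx}{{\sf x}}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Finite attractors for correspondences]{Correspondences on Riemann surfaces: a short proof of the finite attractor theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartholdi, Dudko and Pilgrim proved that, for a contracting analytic correspondence on a Riemann surface, repeatedly lifting a loop at a fixed point and closing it up leads into a finite subset of the fundamental group. We give a short, self-contained proof of this theorem and of its quantitative form. It uses the Schwarz--Pick lemma, the distance formula in the upper half-plane, and the pigeonhole principle. It involves no limiting procedure, and its constants are explicit.
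\end{abstract}

\maketitle

\section*{Prologue}
A conjecture of Pilgrim predicts that, under iterated pullback by a post-critically finite non-Latt\`es rational map, every simple closed curve ends up in one finite set of isotopy classes~\cite{Pil}. It holds for polynomials~\cite{BLMW} and, by work of Bartholdi, Dudko and Pilgrim~\cite{BDP}, for maps with four post-critical points. A recent list of known cases is in~\cite{KP}.

The four-point case rests on a theorem about loops on a hyperbolic surface. Lifting shortens a loop, closing it up again lengthens it by a bounded amount, and the theorem says that the shortening prevails. The difficulty lies in the cusps, where lifting is almost an isometry and may even increase winding numbers. The original proof follows the cusp excursions of a sequence of hypothetical counterexamples through many lifts. The aim of this note is to show that a few inequalities suffice.

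\section{Introduction}
Let $\cS,\cT$ be connected hyperbolic Riemann surfaces of finite area. An \emph{admissible correspondence} $F=\phi,\rho\colon\cT\rightrightarrows\cS$ consists of two analytic maps, of which $\phi$ is a finite covering and $\rho$ is not a covering. A \emph{fixed point} is a point $\star\in\cS$ together with a point $\tilde\star\in\cT$ such that $\phi(\tilde\star)=\rho(\tilde\star)=\star$.

Let $\sfX$ be a finite set of paths in $\cS$ from $\star$ to points of $\rho(\phi^{-1}(\star))$. For a loop $g$ at $\star$, let $\phi^*(g)$ be its lift under $\phi$ from $\tilde\star$. An \emph{$\sfX$-ray} (in the direction of $\star$) is a sequence $g^{(0)},g^{(1)},\dots$ in $\pi_1(\cS,\star)$ with
\begin{equation}\label{eq:ray}
 g^{(n+1)}=\rho\circ\phi^*(g^{(n)}).\overline{\sfx_n}\qquad\text{for some }\sfx_n\in\sfX.
\end{equation}
We reprove the main result of~\cite{BDP}:

\begin{mainthm}[Finite attractor; Bartholdi--Dudko--Pilgrim]\label{thm:attractor}
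Let $\star$ be a fixed point of an admissible correspondence, and let $\sfX$ be as above. There is a finite set $A\subset\pi_1(\cS,\star)$ such that every $\sfX$-ray satisfies $g^{(n)}\in A$ for all large $n$.
\end{mainthm}

\subsection{Application to Thurston theory}
A non-Latt\`es rational map with four post-critical points induces an admissible correspondence on moduli space, with a fixed point. In~\cite[\S7]{BDP}, pullback orbits of graphs are encoded by $\sfX$-rays, so that Theorem~\ref{thm:attractor} yields finite attractors for multicurves, trees and spines. That deduction needs only the statement of the theorem, and we do not repeat it.

\subsection*{Remarks}
\begin{enumerate}
\item The closest earlier work is the proof in~\cite{BDP}, and three ideas come from there. They are the splitting of a loop into thick segments and \emph{roundabouts}, the definite loss of length on thick segments, and the grouping of consecutive roundabouts in pairs~\cite[Lemma~6.11]{BDP}. No result of that paper is assumed.

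\item Its three technical components are replaced as follows.
\begin{itemize}
\item In place of Puiseux expansions at the cusps and distortion estimates, we apply the Schwarz--Pick lemma to the displacement of a parabolic element (\S\ref{ss:parabolic}).
\item In place of the stability of almost geodesics and the matching of thick-thin decompositions under lifting, we prove one upper bound on a horizontal coordinate, namely~\eqref{eq:horizontal}.
\item In place of tight sequences, very tight sequences and the extraction argument, we count (\S\S\ref{ss:scales}--\ref{ss:conclusion}).
\end{itemize}

\item These tools have precedents. The first inequality of Lemma~\ref{lem:one} is a form of Julia's lemma, and images of horoballs under Thurston's pullback map were applied to curve attractors by Smith~\cite{Smith}. The horizontal coordinate plays the part of an annular projection in the sense of Masur and Minsky~\cite{MM}. Finding a gap among boundedly many lengths is a device familiar from~\cite{DH}.

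\item Other arguments give curve attractors under additional hypotheses; see~\cite{KPS,Smith,BHL}. Bonk, Hlushchanka and Lodge~\cite{BHL} point out that the proof in~\cite{BDP} provides no way of locating the attractor. Here $A$ is a ball whose radius is an explicit, though very large, function of three parameters.
\end{enumerate}

\subsection{Outline of the proof of Theorem~\ref{thm:attractor}}
Write $|g|$ for the least hyperbolic length of a path in the homotopy class $g$, and fix $\xi\ge1$ with $|\sfx|\le\xi$ for all $\sfx\in\sfX$. As in~\cite{BDP}, Theorem~\ref{thm:attractor} follows from a quantitative statement, which we also prove in full.

\begin{mainthm}\label{thm:drop}
In the setting of Theorem~\ref{thm:attractor}, there are $\kappa>0$ and an integer $M\ge1$ such that every $\sfX$-ray satisfies:
\begin{enumerate}
\item $|g^{(n+1)}|\le|g^{(n)}|+\xi$ for all $n$;
\item if $|g^{(0)}|>\kappa$, then $|g^{(n)}|\le|g^{(0)}|-1$ for some $n\le M$.
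\end{enumerate}
The constants $\kappa,M$ depend only on $\xi$, on $\deg\phi$, and on the contraction constant $\eta$ of~\eqref{eq:eta}.
\end{mainthm}

Call a loop \emph{good} at a given scale if it consists of very long roundabouts and a remainder of bounded length. If $g^{(n)}$ and $g^{(n+N)}$ are both good, for an $N$ suited to the scale, then the length drops by $\eta N$ between them (Proposition~\ref{prop:key}). A loop that spends length $\theta$ in the thick part is good at all but $2\theta$ scales (Lemma~\ref{lem:scales}). Along a ray that does not get shorter, $\theta$ is bounded on average. Hence at some scale nearly all terms of the ray are good, and the ray gets shorter after all.

\subsection{Table of contents}
\begin{enumerate}
\item[\S\ref{s:corr}] lifts the correspondence to the hyperbolic plane.
\item[\S\ref{s:hyp}] sets up cusp coordinates and shows that parabolic elements contract.
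\item[\S\ref{s:rays}] views $\sfX$-rays as pseudo-orbits and derives Theorem~\ref{thm:attractor} from Theorem~\ref{thm:drop}.
\item[\S\ref{s:proof}] contains the proof of Theorem~\ref{thm:drop}.
\end{enumerate}

\subsection{Conventions and notation}
The path $\alpha.\beta$ follows $\alpha$ and then $\beta$, and $\overline\alpha$ is the reverse of $\alpha$. The hyperbolic plane $\IH$ has curvature $-1$, distance $d$, and geodesic segments $[z,z']$. The identity does not count as parabolic. References to~\cite{BDP} follow its version of July 2025.

\section{Correspondences}\label{s:corr}
Choose universal covers $\pi\colon(\IH,o)\to(\cS,\star)$ and $\omega\colon(\IH,o)\to(\cT,\tilde\star)$ with $\pi=\phi\circ\omega$. The deck group of $\pi$ is $G=\pi_1(\cS,\star)$, and that of $\omega$ is a subgroup $H$ of index $\deg\phi$. We put $|z|\coloneqq d(o,z)$, so that $|g|=|go|$ for $g\in G$.

Let $\sigma\colon\IH\to\IH$ be the analytic map with $\pi\circ\sigma=\rho\circ\omega$ and $\sigma(o)=o$. For $h\in H$ we have $\pi\circ\sigma\circ h=\pi\circ\sigma$, so there is a homomorphism $\psi\colon H\to G$ with $\sigma\circ h=\psi(h)\circ\sigma$. The domains of its iterates are $H_0\coloneqq G$ and $H_{N+1}\coloneqq\psi^{-1}(H_N)$. By induction,
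\begin{equation}\label{eq:equivariance}
 [G:H_N]\le(\deg\phi)^N,\qquad \sigma^N\circ h=\psi^N(h)\circ\sigma^N\quad\text{for }h\in H_N.
\end{equation}

If $\sigma$ were an automorphism of $\IH$, then $\rho$ would be a local isometry between complete surfaces, hence a covering. The Schwarz--Pick lemma therefore gives $\|D\sigma\|<1$ everywhere, in the hyperbolic metric. This is our only use of analyticity.

\section{Hyperbolic geometry}\label{s:hyp}

\subsection{Cusp coordinates}
By a \emph{cusp} we mean the fixed point of a parabolic element of $G$. Fix $\delta\in(0,1]$. For each cusp $p$ choose an upper half-plane coordinate $x_p+iy_p$ on $\IH$ in which $p=\infty$ and the stabilizer of $p$ in $G$ is generated by the translation by $\delta$. The horoballs $B_p\coloneqq\{y_p>1\}$ are permuted by $G$. We take $\delta$ so small that they lie at distance at least $2$ from one another and from $o$. The \emph{thick part} $\Theta\coloneqq\IH\setminus\bigcup_pB_p$ contains the orbit $Go$, and $\Theta/G$ is compact.

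Each function $\log y_p$ is $1$-Lipschitz. If $p\ne q$, then in the coordinate at $q$ the horoball $B_p$ is a Euclidean disk of some diameter $c\le1$, tangent to the real axis at some point $s$, and $y_p=c\,y_q/((x_q-s)^2+y_q^2)$. Consequently, for $p\ne q$ and $t>0$,
\begin{equation}\label{eq:disk}
 y_py_q\le1,\qquad\text{and $x_q$ varies by at most $1/t$ on }\{y_p\ge t\}.
\end{equation}
We also need the distance formula in the upper half-plane, in the following special case: points $z,z'$ with $y_p(z)=y_p(z')$ satisfy
\begin{equation}\label{eq:distance}
 2\sinh\tfrac12d(z,z')=|x_p(z)-x_p(z')|/y_p(z).
\end{equation}

\subsection{Thick-thin decompositions}
Let $\theta(z,z')$ be the length of $[z,z']\cap\Theta$, and put $\theta(z)\coloneqq\theta(o,z)$. The function $\|D\sigma\|$ is $H$-invariant and $\Theta/H$ is compact, so there is $\eta\in(0,1]$ with
\begin{equation}\label{eq:eta}
 \|D\sigma\|\le1-\eta\quad\text{on }\Theta.
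\end{equation}
Integrating along $[z,z']$ gives
\begin{equation}\label{eq:loss}
 d(\sigma z,\sigma z')\le d(z,z')-\eta\,\theta(z,z').
\end{equation}

\begin{defn}[Roundabouts]
Let $z\in Go$. If $[o,z]$ meets $B_p$, then the closure of the intersection is a segment $[a,b]$ with endpoints on $\partial B_p$, called the \emph{roundabout of $z$ at $p$}. We write $\ell_R(z)$ for the length of what remains of $[o,z]$ when all roundabouts longer than $R$ are removed.
\end{defn}

Every roundabout is preceded by a thick segment of length at least $2$. So the number of roundabouts of $z$ is at most $\theta(z)$, and $\theta(z)\le\ell_R(z)$ for every $R$. By~\eqref{eq:distance}, a roundabout $[a,b]$ at $p$ of length $r$ satisfies
\begin{equation}\label{eq:width}
 e^{r/2}-1\le|x_p(a)-x_p(b)|\le e^{r/2}.
\end{equation}

\subsection{Parabolic elements under lifting}\label{ss:parabolic}
For $\gamma\in G$ put $\Delta_\gamma(z)\coloneqq2\sinh\frac12d(z,\gamma z)$. If $\gamma$ is parabolic with fixed point $p$, then it translates $x_p$ by $\pm w(\gamma)$ for some $w(\gamma)\ge\delta$, and~\eqref{eq:distance} reads
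\begin{equation}\label{eq:Delta}
 \Delta_\gamma=w(\gamma)/y_p.
\end{equation}
In particular $\log\Delta_\gamma$ is $1$-Lipschitz. We set $w(1)\coloneqq0$.

\begin{lem}[One parabolic]\label{lem:one}
Let $\gamma\in H$ be parabolic with fixed point $p$. Then $\psi(\gamma)$ is parabolic or trivial, and
\begin{align*}
 \Delta_{\psi(\gamma)}(\sigma z)&\le\Delta_\gamma(z)&&\text{for all }z,\\
 \Delta_{\psi(\gamma)}(\sigma z)&\le e^{-\eta}\Delta_\gamma(z)&&\text{if }d(z,B_p)\ge1.
\end{align*}
\end{lem}

\begin{proof}
The first inequality holds because $\sigma$ is $1$-Lipschitz and $\psi(\gamma)\sigma z=\sigma\gamma z$. It gives $\inf\Delta_{\psi(\gamma)}=0$. Since $G$ has no elliptic elements, $\psi(\gamma)$ is parabolic or trivial.

For the second inequality we may assume that $\psi(\gamma)$ is parabolic. Let $a$ be the point of $\partial B_p$ nearest to $z$, so that $\Delta_\gamma(z)=e^{d(z,a)}\Delta_\gamma(a)$. The last unit of length of $[z,a]$ lies in $\Theta$. By~\eqref{eq:loss},
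\[
 \Delta_{\psi(\gamma)}(\sigma z)\le e^{d(\sigma z,\sigma a)}\Delta_{\psi(\gamma)}(\sigma a)\le e^{d(z,a)-\eta}\Delta_\gamma(a)=e^{-\eta}\Delta_\gamma(z).\qedhere
\]
\end{proof}

The basepoint is far from all horoballs, and no point is close to two of them. This gives:

\begin{lem}[Two parabolics]\label{lem:two}
Let $\alpha,\beta\in H_N$ be parabolic, and put $\alpha'\coloneqq\psi^N(\alpha)$ and $\beta'\coloneqq\psi^N(\beta)$.
\begin{enumerate}
\item We have $w(\alpha')\le e^{-\eta N}\Delta_\alpha(o)$.
\item If $\alpha',\beta'$ are parabolic with different fixed points, then
\[ w(\alpha')w(\beta')\le e^{-\eta N}\Delta_\alpha(z)\Delta_\beta(z)\qquad\text{for every }z\in\IH.\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $\alpha'\ne1$. Apply the second inequality of Lemma~\ref{lem:one} $N$ times at $o=\sigma(o)$. Then note that $w(\alpha')\le\Delta_{\alpha'}(o)$, by~\eqref{eq:Delta}.

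(2) Two parabolic elements commute if and only if they have the same fixed point. So $\alpha',\beta'$ do not commute, and neither do $\psi^n(\alpha),\psi^n(\beta)$ for any $n\le N$. These are therefore parabolic with different fixed points, and $\sigma^nz$ is at distance at least $1$ from one of the two corresponding horoballs. By Lemma~\ref{lem:one}, the product $\Delta_{\psi^n(\alpha)}(\sigma^nz)\,\Delta_{\psi^n(\beta)}(\sigma^nz)$ is multiplied by at most $e^{-\eta}$ at each step. For $n=N$ it is at least $w(\alpha')w(\beta')$, by~\eqref{eq:Delta} and~\eqref{eq:disk}.
\end{proof}

\section{$\sfX$-rays as pseudo-orbits}\label{s:rays}
Given an $\sfX$-ray, put $z_n\coloneqq g^{(n)}o$, so that $|z_n|=|g^{(n)}|$. If $\tilde g$ is the lift of $g^{(n)}$ to $\IH$ from $o$, then $\sigma\circ\tilde g$ is the lift of $\rho\circ\phi^*(g^{(n)})$ from $o$, and it ends at $\sigma z_n$. By~\eqref{eq:ray}, a lift of $\overline{\sfx_n}$ joins $\sigma z_n$ to $z_{n+1}$. Thus
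\begin{equation}\label{eq:pseudo}
 z_n\in Go,\qquad d(\sigma z_n,z_{n+1})\le\xi.
\end{equation}
We call any sequence satisfying~\eqref{eq:pseudo} a \emph{pseudo-orbit}. From~\eqref{eq:loss} we get
\begin{equation}\label{eq:basic}
 |z_{n+1}|\le|z_n|+\xi-\eta\,\theta(z_n),
\end{equation}
which contains Theorem~\ref{thm:drop}(1).

\begin{cor}[Explicit attractor]\label{cor:ball}
With $\kappa,M$ as in Theorem~\ref{thm:drop}, every $\sfX$-ray satisfies
\[ |g^{(n)}|\le\max\{|g^{(0)}|-\lfloor n/M\rfloor,\ \kappa+\xi\}+M\xi.\]
Hence Theorem~\ref{thm:attractor} holds with the finite set $A=\{g:|g|\le\kappa+(M+1)\xi\}$.
\end{cor}

\begin{proof}
Tails of rays are rays. Put $n_0\coloneqq0$. If $|z_{n_s}|>\kappa$, choose $n_{s+1}\in(n_s,n_s+M]$ with $|z_{n_{s+1}}|\le|z_{n_s}|-1$; otherwise put $n_{s+1}\coloneqq n_s+1$. By induction, $|z_{n_s}|\le\max\{|z_0|-s,\kappa+\xi\}$. If $n_s\le n<n_{s+1}$, then $s\ge\lfloor n/M\rfloor$ and $|z_n|\le|z_{n_s}|+M\xi$. The set $A$ is finite because $G$ acts properly discontinuously.
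\end{proof}

\section{Proof of Theorem~\ref{thm:drop}}\label{s:proof}

\subsection{Contraction at one scale}

\begin{prop}[Contraction between good times]\label{prop:key}
For every $L\ge1$ there are an integer $N\ge3/\eta$ and a number $R\ge L$, depending only on $L,\xi,\eta,\deg\phi$, with the following property. If a pseudo-orbit satisfies
\[ \ell_R(z_0)\le L<|z_0|\qquad\text{and}\qquad\ell_R(z_N)\le L,\]
then $|z_N|\le|z_0|-\eta N$.
\end{prop}

\begin{proof}
Define, in this order,
\begin{gather*}
 E\coloneqq L+2L\log(2L),\qquad N\coloneqq\lceil(E+2L)/\eta\rceil,\qquad m\coloneqq(\deg\phi)^N,\\
 C\coloneqq L+Lm+N\xi,\qquad C'\coloneqq1+Ce^C+Lm,\\
 R\coloneqq\max\{2\log(2C'),\ E+2LC+\eta N\}.
\end{gather*}

\smallskip\noindent\emph{Step 1: roundabouts become parabolic elements.}
List the roundabouts of $z_0$ that are longer than $R$ as $[a_1,b_1],\dots,[a_k,b_k]$, in order from $o$ to $z_0$, and let $r_1,\dots,r_k$ be their lengths. The hypothesis on $z_0$ gives $1\le k\le L$.

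Let $\alpha_i$ generate the stabilizer in $H_N$ of the cusp of $[a_i,b_i]$. Then $w(\alpha_i)\le m\delta\le m$, by~\eqref{eq:equivariance}. Move $a_i$ along the horocycle towards $b_i$ by the largest power $\gamma_i$ of $\alpha_i^{\pm1}$ that does not carry it past $b_i$. By~\eqref{eq:width},
\begin{equation}\label{eq:gamma}
 w(\gamma_i)\le e^{r_i/2},\qquad d(\gamma_ia_i,b_i)\le m.
\end{equation}
Put $a_i'\coloneqq\sigma^Na_i$ and $\gamma_i'\coloneqq\psi^N(\gamma_i)$. By Lemma~\ref{lem:one}, $\gamma_i'$ is trivial or parabolic. In the latter case we denote its fixed point by $q_i$.

\smallskip\noindent\emph{Step 2: a horizontal estimate.}
Travel from $o$ to $z_N$ along the chain
\[
 o\ \rightsquigarrow\ a_1'\mapsto\gamma_1'a_1'\ \rightsquigarrow\ a_2'\mapsto\gamma_2'a_2'\ \rightsquigarrow\ \cdots\ \rightsquigarrow\ a_k'\mapsto\gamma_k'a_k'\ \rightsquigarrow\ z_N,
\]
where each $\rightsquigarrow$ is a geodesic segment and each $\mapsto$ is a jump. We have $\gamma_i'a_i'=\sigma^N(\gamma_ia_i)$ and $d(\sigma^Nz_0,z_N)\le N\xi$. Since $\sigma^N$ is $1$-Lipschitz and fixes $o$, the segments have total length at most $L+km+N\xi\le C$, by~\eqref{eq:gamma}. Jumps preserve the distance to $Go$, so the whole chain stays within distance $C$ of $Go$. Hence $y_q\le e^C$ on the chain, for every cusp $q$. As $|dx_q|\le y_q\,ds$, the segments together change $x_q$ by at most $Ce^C$.

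Now consider a jump with $\gamma_i'\ne1$. Then $\psi^N(\alpha_i)$ is also parabolic with fixed point $q_i$. By~\eqref{eq:Delta} and Lemma~\ref{lem:one},
\begin{gather}
 w(\gamma_i')=y_{q_i}(a_i')\,\Delta_{\gamma_i'}(a_i')\le e^C\Delta_{\gamma_i}(a_i)=e^Cw(\gamma_i),\label{eq:crude}\\
 y_{q_i}(a_i')=\frac{w(\psi^N(\alpha_i))}{\Delta_{\psi^N(\alpha_i)}(a_i')}\ge\frac{\delta}{\Delta_{\alpha_i}(a_i)}\ge\frac1m.\notag
\end{gather}
The jump changes $x_{q_i}$ by $\pm w(\gamma_i')$. Both of its ends lie in $\{y_{q_i}\ge1/m\}$, so by~\eqref{eq:disk} it changes every other $x_q$ by at most $m$. Adding up, we find for every cusp $q$
\begin{equation}\label{eq:horizontal}
 1+|x_q(z_N)-x_q(o)|\le C'+\sum_{i:\,q_i=q}w(\gamma_i').
\end{equation}

\smallskip\noindent\emph{Step 3: a bound on $|z_N|$.}
Suppose $z_N$ has a roundabout at $q$ of length $r>R$. Since $x_q$ is monotone along $[o,z_N]$, the left side of~\eqref{eq:horizontal} is at least $e^{r/2}$, by~\eqref{eq:width}. Also $C'<\frac12e^{r/2}$. So the sum in~\eqref{eq:horizontal} exceeds $\frac12e^{r/2}$, and there is an index $i$ with
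\[ q_i=q\qquad\text{and}\qquad r\le2\log(2L)+2\log w(\gamma_i').\]
Choose one such index for each roundabout of $z_N$ longer than $R$, and let $I\subseteq\{1,\dots,k\}$ be the set of chosen indices. The elements $\gamma_i'$ with $i\in I$ are parabolic, with pairwise different fixed points. Since $\ell_R(z_N)\le L$ and $\#I\le L$,
\begin{equation}\label{eq:upper}
 |z_N|\le E+2\sum_{i\in I}\log w(\gamma_i').
\end{equation}

\smallskip\noindent\emph{Step 4: the length drops.}
Suppose first that $I$ omits some index. Then $\sum_{i\in I}r_i\le|z_0|-R$, and~\eqref{eq:upper}, \eqref{eq:crude} and~\eqref{eq:gamma} give
\[ |z_N|\le E+2LC+|z_0|-R\le|z_0|-\eta N.\]

Suppose now that $I=\{1,\dots,k\}$. Apply Lemma~\ref{lem:two}(1) to $\gamma_1$, and Lemma~\ref{lem:two}(2) to $\gamma_i,\gamma_{i+1}$ at the point $b_i$. With~\eqref{eq:Delta} and~\eqref{eq:gamma}, we obtain
\begin{align*}
 2\log w(\gamma_1')&\le r_1+2d(o,a_1)-2\eta N,\\
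 2\log w(\gamma_i')+2\log w(\gamma_{i+1}')&\le r_i+r_{i+1}+2d(b_i,a_{i+1})-2\eta N\qquad(1\le i<k).
\end{align*}
Partition $I$ as $\{1,2\},\{3,4\},\dots$ if $k$ is even, and as $\{1\},\{2,3\},\dots$ if $k$ is odd. Add the corresponding inequalities; there is at least one. The distances that occur sum to at most $L$, and the $r_i$ sum to at most $|z_0|$. So~\eqref{eq:upper} gives
\[ |z_N|\le E+|z_0|+2L-2\eta N\le|z_0|-\eta N.\qedhere\]
\end{proof}

\subsection{Good scales}\label{ss:scales}
Put $R_0\coloneqq0$. For $j=1,2,\dots$ put $L_j\coloneqq j(1+R_{j-1})$, and let $N_j,R_j$ be the constants that Proposition~\ref{prop:key} assigns to $L_j$. The sequences $(L_j)$ and $(R_j)$ are increasing. Call $z\in Go$ \emph{$j$-good} if $\ell_{R_j}(z)\le L_j$, and \emph{$j$-bad} otherwise.

\begin{lem}[Few scales are bad]\label{lem:scales}
A point $z\in Go$ is $j$-bad for at most $2\theta(z)$ values of $j$.
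\end{lem}

\begin{proof}
Discard those $j$ for which $j<\theta(z)$, and those for which some roundabout of $z$ has length in $(R_{j-1},R_j]$. There are at most $\theta(z)$ values of each kind. For any other $j$, we have $\ell_{R_j}(z)\le\theta(z)+\theta(z)R_{j-1}\le L_j$.
\end{proof}

\subsection{Conclusion}\label{ss:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:drop}]
It remains to prove~(2). Put
\[ J\coloneqq\lceil64\xi^2/\eta^2\rceil,\qquad M\coloneqq2\max\{N_1,\dots,N_J\},\qquad\kappa\coloneqq L_J+1.\]
Suppose that a pseudo-orbit has $|z_0|>\kappa$ and $|z_n|>|z_0|-1$ for all $n\le M$. In particular $|z_n|>L_J$ for these $n$. Summing~\eqref{eq:basic} gives
\[ \eta\sum_{n<M}\theta(z_n)\le M\xi+1\le2M\xi.\]
By Lemma~\ref{lem:scales}, there are at most $4M\xi/\eta$ pairs $(n,j)$ such that $n<M$ and $z_n$ is $j$-bad. So we may fix $j\le J$ for which at most $4M\xi/(\eta J)\le\eta M/(16\xi)$ of the points $z_0,\dots,z_{M-1}$ are $j$-bad.

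Start at time $0$ and advance as follows, as long as the current time $n$ is less than $M/2$.
\begin{itemize}
\item If $z_n$ and $z_{n+N_j}$ are both $j$-good, go to time $n+N_j$. By Proposition~\ref{prop:key}, the length drops by at least $\eta N_j$.
\item Otherwise go to time $n+1$. By~\eqref{eq:basic}, the length grows by at most $\xi$.
\end{itemize}
We stop at a time $n$ with $M/2\le n<M$. Each $j$-bad term of $z_0,\dots,z_{M-1}$ accounts for at most two moves of the second kind, so the number $s$ of such moves is at most $\eta M/(8\xi)$. Since $\eta\le1\le\xi$ and $\eta M\ge6$,
\[ |z_n|-|z_0|\le\xi s-\eta(n-s)\le2\xi s-\frac{\eta M}2\le-\frac{\eta M}4<-1.\]
This contradicts our supposition, and proves~(2). By Corollary~\ref{cor:ball}, Theorem~\ref{thm:attractor} follows.
\end{proof}

\end{document}
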